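\documentclass[12pt]{article}
\usepackage{amssymb}

\newtheorem{stat}{}[section]
\def\bs{\begin{stat}}
\def\es{\end{stat}}
\def\bp{\noindent{\bf Proof}\ \ }
\newcommand{\ep}{\hfill $\square$\medskip}

\begin{document}

\begin{center}
{\Large\bf A SHORT PROOF OF KELMANS' BOUNDS}
\\[2ex]
{\Large\bf ON PACKING PATHS AND TREES}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Let $G$ be a graph with $n$ vertices and maximum degree at most $s$.
Kelmans proved that if all degrees are at least two, then
\\[0.5ex]
$(a1)$ $G$ has at least $n/(s+1)$ disjoint 2-edge paths when $s\ge 4$, and
\\[0.5ex]
$(a2)$ the same holds for $s=3$ if no component has five vertices.
\\[0.5ex]
We obtain both bounds from one short induction. The idea is to allow
vertices of degree less than two, but not to count them. The induction
then needs only to delete edges and paths. We also give brief proofs of
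Kelmans' bound on disjoint $k$-edge trees in a connected graph and of the
sharpness of all three bounds.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. We write $v(G)$ for the order of $G$,
and ${\cal G}^s_r$ for the class of graphs whose degrees all lie between
$r$ and $s$. Let $\tau_k(G)$ be the largest size of a family of vertex
disjoint $k$-edge trees in $G$, and let $\lambda(G)=\tau_2(G)$.
Computing $\tau_1$ is the matching problem, whereas computing $\lambda$
is already $NP$-hard \cite{HK}. This leads to the question:

\medskip
{\em How large a packing is forced by bounds on the degrees alone?}
\medskip

For cubic graphs it was answered by Kelmans and Mubayi.

\bs {\em \cite{KM}}
\label{cubic}
Every cubic graph $G$ satisfies $\lambda(G)\ge v(G)/4$.
\es

Kelmans extended this as follows.

\bs {\em \cite{K}}
\label{paths}
Let $s\ge3$ and $G\in{\cal G}^s_2$. If $s=3$, assume that no component
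of $G$ has exactly five vertices. Then $\lambda(G)\ge v(G)/(s+1)$.
\es

The proof in \cite{K} treats $s=3$ and $s\ge4$ separately and rests on six
reduction lemmas. To keep the minimum degree at least two, four of these
reductions insert new edges. A packing of the reduced graph must then be
converted, case by case, into a packing of the original graph.
The case $s=3$ was also proved by Kosowski, Ma{\l}afiejski and
\.Zyli\'nski \cite{KMZ}, who derive it from a linear time algorithm.
(Our account of \cite{KMZ} is based on its abstract.)

We prove a stronger statement, which is easier because it has no minimum
degree condition to preserve. Fix an integer $s\ge3$. Call a vertex
{\em heavy} if its degree is at least two. For $s=3$, call a graph
{\em bad} if it has exactly five vertices and all of them are heavy.
For $s\ge4$, no graph is bad. The {\em weight} of $G$ is
\[
w(G)=h(G)-b(G),
\]
where $h(G)$ counts the heavy vertices and $b(G)$ the bad components of $G$.

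\bs
\label{main}
Let $s\ge3$ and $G\in{\cal G}^s_0$. Then $\lambda(G)\ge w(G)/(s+1)$.
\es

Under the hypotheses of {\bf \ref{paths}} we have $w(G)=v(G)$. So
{\bf \ref{main}} implies {\bf \ref{paths}}, and with it {\bf \ref{cubic}}.
The proof covers all $s\ge3$ at once and uses no outside result.
It never adds an edge and never alters a packing supplied by the induction.

For completeness we also prove the remaining bound of \cite{K} and the
sharpness of the bounds.

\bs {\em \cite{K}}
\label{trees}
Let $s\ge3$, $k\ge1$, and let $G\in{\cal G}^s_0$ be connected. Then
$\tau_k(G)\ge (v(G)-k)/(sk-k+1)$.
\es

\bs {\em \cite{K}}
\label{sharp}
For all $s\ge3$ and $k\ge1$, each of {\bf \ref{paths}} and
{\bf \ref{trees}} holds with equality for infinitely many connected graphs.
\es

In \cite{K}, the bound {\bf \ref{trees}} is proved for connected graphs but
is stated for all graphs in ${\cal G}^s_1$ without $k$-vertex components.
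In that form it is false (see Section \ref{constr}). For a graph with $c$
components, summing {\bf \ref{trees}} gives the correct bound
$(v(G)-ck)/(sk-k+1)$.

Several ingredients below come from \cite{K}: deleting edges between
vertices of degree at least three, reducing along paths of vertices of
degree two and around a vertex of larger degree, ending with one path for
each vertex of degree at least three, and the extremal graphs.
Degree-dependent weights with a correction for exceptional components are
a familiar device for graphs of small degree. Our contribution is the
choice of $w$ and the resulting argument in Section \ref{proofmain}.
The proof of {\bf \ref{trees}} is the standard pruning of a rooted tree;
compare \cite{K} and, for $k=2$ and $s=3$, \cite{BMMO}.

\section{Notions, notation and an observation}

We write $d(x)$ for the degree of $x$ in $G$, and $N[x]$ for the set
consisting of $x$ and its neighbours. An edge {\em leaves} a set
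$X\subseteq V(G)$ if exactly one of its ends is in $X$. We put
\\[1ex]
$\partial(X)$ = the number of edges leaving $X$,
\\[0.7ex]
$D(X)$ = the set of heavy vertices of $G$ that are not heavy vertices of
$G-X$.
\\[1ex]
Thus $D(X)$ consists of the heavy vertices that are deleted or whose degree
drops below two. A subgraph used in place of $X$ stands for its vertex set.

\bs
\label{loss}
Let $G$ be connected, $v(G)\ge6$, and $X\subseteq V(G)$. Then
\[
w(G)-w(G-X)=|D(X)|+b(G-X)\le |X|+\partial(X).
\]
\es

\bp The equality holds because $b(G)=0$. Let $Y$ be the set of vertices
outside $X$ with a neighbour in $X$, so that $|Y|\le\partial(X)$.
We have $D(X)\subseteq X\cup Y$. Since $G$ is connected, each bad
component of $G-X$ contains a vertex of $Y$. This vertex is heavy in $G-X$,
and so is not in $D(X)$. Hence $|D(X)|+b(G-X)\le|X|+|Y|$.
\ep

\section{Two reductions}

A {\em reduction} of $G\in{\cal G}^s_0$ is one of the following operations:
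\\[1ex]
$(r1)$ delete an edge, provided the weight does not decrease;
\\[0.7ex]
$(r2)$ delete the vertices of $j$ disjoint 2-edge paths, $j\in\{1,2\}$,
provided the weight decreases by at most $j(s+1)$.
\\[1ex]
A graph admitting no reduction is {\em irreducible}.

\bs
\label{reduce}
If a reduction turns $G$ into $G'$, then
\[
\lambda(G')\ge w(G')/(s+1)\ \Rightarrow\ \lambda(G)\ge w(G)/(s+1).
\]
\es

\bp Put $j=0$ in case $(r1)$. In both cases
$\lambda(G)\ge\lambda(G')+j$ and $w(G)\le w(G')+j(s+1)$.
\ep

\section{Extremal graphs}
\label{constr}

The two constructions below are from \cite{K}. Together with the lower
bounds {\bf \ref{paths}} and {\bf \ref{trees}}, they prove
{\bf \ref{sharp}}.

\bs
\label{ex1}
Let $G$ arise from a connected $s$-regular graph $H$ by placing two new
vertices on every edge. Then $\lambda(G)\le v(G)/(s+1)$.
\es

\bp Every 2-edge path of $G$ meets $V(H)$, and $v(G)=(s+1)v(H)$.
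\ep

\bs
\label{ex2}
Take a tree with $p\ge1$ vertices of degree $s$ and all other vertices of
degree one. Form $G$ by placing $k-1$ new vertices on each pendant edge and
$k$ on each other edge. Then $\tau_k(G)\le p=(v(G)-k)/(sk-k+1)$.
\es

\bp Deleting the $p$ vertices of degree $s$ leaves $(s-1)p+1$ paths with
$k$ vertices each. So $v(G)=p(sk-k+1)+k$, and every $k$-edge tree of $G$
contains one of these $p$ vertices.
\ep

The union $G$ of two disjoint copies of the tree in {\bf \ref{ex2}} has no
$k$-vertex component, and $\tau_k(G)\le(v(G)-2k)/(sk-k+1)$. So
connectedness cannot be omitted from {\bf \ref{trees}}.

\section{Proof of Theorem \ref{main}}
\label{proofmain}

In {\bf \ref{edge}}--{\bf \ref{centres}}, the graph $G\in{\cal G}^s_0$ is
connected and irreducible, $v(G)\ge6$, and $B$ is the set of its vertices
of degree at least three.

\bs
\label{edge}
If an edge $e$ has no end of degree two, then $e$ is the only edge leaving
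some bad subgraph of $G$. In particular, $e$ lies on no cycle.
\es

\bp The graphs $G$ and $G-e$ have the same heavy vertices. As $(r1)$ does
not apply, $G-e$ has a bad component $Q$. Since $G$ is connected and
$v(G)\ge6$, some edge leaves $Q$, and it can only be $e$.
\ep

The next claim disposes of the five-vertex exception. It is vacuous for
$s\ge4$.

\bs
\label{nobad}
$G$ has no bad subgraph.
\es

\bp (uses {\bf \ref{loss}} and {\bf \ref{edge}}).
Otherwise $s=3$, and we choose a bad subgraph $Q$ with $\partial(Q)$
minimum. A bridge of $Q$ would have at least three vertices of $Q$ on each
side, so every edge of $Q$ lies on a cycle. By {\bf \ref{edge}}, every edge
of $Q$ has an end of degree two in $G$.

Take an edge $qu$ with $q\in V(Q)$ and $u\notin V(Q)$. Then $d(q)=3$, so
the two neighbours $x,x'$ of $q$ in $Q$ have degree two in $G$. Each of the
other two vertices $y,y'$ of $Q$ needs a neighbour in $\{x,x'\}$, while each
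of $x,x'$ has just one neighbour besides $q$. Thus, with suitable names,
$Q$ is the cycle $qxyy'x'q$. One of $y,y'$ has degree two in $G$, and so
$\partial(Q)\le2$.

If $d(u)=3$, then {\bf \ref{edge}} applies to $qu$, and the choice of $Q$
gives $\partial(Q)=1$. So in every case the set $X=V(Q)\cup\{u\}$ satisfies
\[
\partial(X)\le(\partial(Q)-1)+(d(u)-1)\le2 .
\]
By {\bf \ref{loss}}, deleting $X$ decreases the weight by at most $8$. But
$X$ is the vertex set of the disjoint paths $uqx$ and $yy'x'$. Hence $(r2)$
applies, a contradiction.
\ep

\bs
\label{key}
$(c1)$ Every edge of $G$ has an end of degree two.
\\[0.5ex]
$(c2)$ Every 2-edge path $L$ satisfies $|D(L)|>s+1$. In particular, $D(L)$
is not contained in $N[u]$ for any vertex $u$.
\es

\bp (uses {\bf \ref{loss}}, {\bf \ref{edge}}, and {\bf \ref{nobad}}).
Claim $(c1)$ follows from {\bf \ref{edge}} and {\bf \ref{nobad}}.
By {\bf \ref{loss}} and {\bf \ref{nobad}}, $w(G)-w(G-L)=|D(L)|$. This gives
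$(c2)$, since $(r2)$ does not apply.
\ep

\bs
\label{dominate}
Either $G$ is a cycle or $v(G)\le(s+1)|B|$.
\es

\bp (uses {\bf \ref{key}}).
If $d(x)=1$, then by $(c1)$ there is a path $xyz$ with $d(y)=2$. Since $x$
is not heavy, $D(xyz)\subseteq N[z]$, contrary to $(c2)$. So all vertices
outside $B$ have degree two, and $G$ is a cycle if $B=\emptyset$.

Let $B\ne\emptyset$. It suffices to show that the sets $N[u]$, $u\in B$,
cover $V(G)$. If they do not, some vertex $y$ is at distance exactly two
from $B$. Then there is a path $uxyz$ with $u\in B$ and $x,y,z\notin B$.
Let $t$ be the neighbour of $z$ other than $y$. Only the edges $xu$ and $zt$
leave $xyz$, and $u$ stays heavy in $G-\{x,y,z\}$ unless $u=t$. So
$D(xyz)\subseteq\{x,y,z,t\}$, contrary to $(c2)$.
\ep

\bs
\label{centres}
$\lambda(G)\ge|B|$.
\es

\bp (uses {\bf \ref{key}}).
By $(c1)$, every neighbour of a vertex $u\in B$ has degree two. Call it a
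{\em link at} $u$ if its other neighbour is also in $B$.

Suppose that $x$ and $y$ are two links at $u$. By $(c2)$, there is a vertex
$u'\in D(xuy)\setminus N[u]$. It is adjacent to $x$ or $y$, and so
$u'\in B$. Its degree drops below two when $xuy$ is deleted. Hence $u'$ is
adjacent to both $x$ and $y$, and $d(u')=3$. The same argument at $u'$ gives
$d(u)=3$. A third link at $u$, taken together with $x$, would likewise have
to be adjacent to $u'$. Then $G=K_{2,3}$, whereas $v(G)\ge6$.

Thus each vertex of $B$ has at most two links, and the vertices with two
links form pairs $u,u'$ sharing both of them. In each pair assign one link
to $u$ and the other to $u'$. Assign also to each $u\in B$ all its
neighbours that are not links. No vertex is assigned twice, and each
$u\in B$ receives at least $d(u)-1\ge2$ neighbours. So the vertices of $B$
are the centres of disjoint 2-edge paths.
\ep

\noindent{\bf Proof of \ref{main}}\ \
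(uses {\bf \ref{reduce}}, {\bf \ref{dominate}}, and {\bf \ref{centres}}).
We use induction on $v(G)+|E(G)|$. Both $\lambda$ and $w$ are additive over
components, so let $G$ be connected. If $v(G)\le2$, then $w(G)=0$. If
$3\le v(G)\le5$, then $\lambda(G)=1$, and $w(G)\le s+1$ by the definition of
a bad graph. So let $v(G)\ge6$. By {\bf \ref{reduce}} and the induction
hypothesis, we may take $G$ irreducible.

If $G$ is a cycle, then $\lambda(G)\ge2$, and so
$w(G)=v(G)\le3\lambda(G)+2\le4\lambda(G)$. Otherwise
{\bf \ref{dominate}} and {\bf \ref{centres}} give
$w(G)\le v(G)\le(s+1)|B|\le(s+1)\lambda(G)$.
\ep

As in \cite{K}, the packing can be found in polynomial time. Apply
reductions as long as possible, testing all edges, 2-edge paths and pairs of
such paths, and keep the paths deleted by $(r2)$. Each remaining component
has at most five vertices, or is a cycle, or is packed as in
{\bf \ref{centres}}.

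\section{Proof of Theorem \ref{trees}}

Root a spanning tree of $G$ at a vertex whose degree in the tree is at most
one. Then every vertex has at most $s-1$ children. While more than $k$
vertices remain, choose a deepest vertex with more than $k$ descendants
(counting itself), and delete the subtree formed by these descendants.

Each child of the chosen vertex has at most $k$ descendants. So the deleted
subtree has at most $(s-1)k+1$ vertices. It also has at least $k+1$
vertices, and so contains a $k$-edge tree. If the process stops after $p$
steps, then $\tau_k(G)\ge p$ and $v(G)\le p(sk-k+1)+k$. This proves
{\bf \ref{trees}} and finds the packing in polynomial time.
\ep

\end{document}
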